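\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\def\A{{\mathbb A}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\P{{\mathbb P}}
\def\HH{{\mathbb H}}
\def\Qb{\overline{\mathbb Q}}
\DeclareMathOperator{\dv}{div}

\theoremstyle{plain}
\newtheorem{theorem}{\indent\sc Theorem}[section]
\newtheorem{proposition}[theorem]{\indent\sc Proposition}

\title{\uppercase{Double covers and effectivity for integral points on certain curves of genus 2}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

The purpose of this note is to give a short proof of a theorem of Corvaja and Zannier \cite{CZ} on the effective search for integral points on a curve of genus $2$ deprived of a single point.

All varieties are defined over $\Qb\subset\C$. We call an affine curve $X$ {\it effective} if, for every number field $K$, every model of $X$ in an affine space over $K$ and every finite set $V$ of places of $K$, the points of that model with $V$-integral coordinates in $K$ form a finite and effectively computable set.

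A smooth complete curve $\tilde X$ of genus $2$ has six {\it special} (or Weierstrass) points, where its hyperelliptic map to $\P_1$ ramifies. Placing three of the branch points at $0,1,\infty$ gives the {\it Rosenhain form}
\begin{equation}\label{E.R}
y^2=x(x-1)(x-\lambda)(x-\mu)(x-\nu).
\end{equation}
The moduli space $M_2$ of these curves has dimension $3$. For a special point $q$, the curve $\tilde X-\{q\}$ is effective by Baker's theory. The non-special case, about which Serre asks in \cite[p.~116]{Se}, is the subject of the following statement.

\begin{theorem}[Corvaja--Zannier]\label{T}
Let $S$ be a finite cover of a Zariski-open dense subset of $M_2$, and write $\tilde X_s$ for the curve attached to $s\in S$. Let $q_s\in\tilde X_s$ be a (generically) non-special point depending rationally on $s$. Then $S(\Qb)$ contains a set $\Sigma$, dense in $S(\C)$ for the complex topology, such that $\tilde X_s-\{q_s\}$ is effective for every $s\in\Sigma$.
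\end{theorem}

NOTE: As in \cite{CZ}, the set $\Sigma$ will be given by countably many explicit systems of equations, and membership in it will be decidable. See the end of \S\ref{SS.proof}.

\medskip

A proof is sketched in \cite{CZ} and carried out by Corvaja, Lombardo and Zannier in \cite{CLZ}. (The latter paper also treats certain families with two parameters, which we do not consider.) It applies a criterion of Bilu \cite{Bi} to an unramified cyclic {\it cubic} cover of $\tilde X$. One lifts the hyperelliptic involution to get an action of the symmetric group on three letters, and uses this to split the square of an elliptic curve off a Jacobian of dimension $4$. One then studies, through the Betti map, the torsion values of a section of the resulting doubly elliptic scheme. The two components of this section must become torsion simultaneously, and both depend on the same parameters. So some degenerate behaviour has to be excluded, for which \cite{CZ} appeals to a computation of the $j$-invariant.

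We keep Bilu's criterion, and the idea of \cite{CZ} of satisfying it at torsion values of sections, but we use two {\it double} covers. The elliptic curves can then be read off from \eqref{E.R}: they are the Legendre curves with parameters $\lambda$ and $\mu$. More importantly, the variables separate. Once the abscissa of $q$ is fixed, one torsion condition involves only $\lambda$ and the other only $\mu$. Density thus becomes a statement in one complex variable, which we prove in a few lines. No decomposition of a Jacobian, no abelian scheme and no machine computation is needed.

\medskip

The separate ingredients have precedents. The description of the unramified double covers of a hyperelliptic curve as fibre products is classical; see Mumford \cite{Mu}. Ihara and Tamagawa observed that every curve of genus $2$ has infinitely many points whose complement admits an unramified cover with {\it one} non-constant unit (see \cite[Example 1.6]{LP}, which refers to \cite[\S 6]{Bi}). Steps A and B below yield a result of that kind, and we claim no novelty for them. Proposition \ref{P.dense} is also known. What we add is the simultaneous use of two such covers, and the resulting separation of variables.\footnote{Mello \cite[\S1]{Me} reports on a recent preprint of OpenAI, and an announcement of Alp\"oge, concerning an effective form of the $abc$ conjecture. This would make Siegel's theorem effective for all curves, and so would contain Theorem \ref{T}. We have not examined those works and use nothing from them.}

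\subsection{An explicit example}

The construction also gives curves over $\Q$ with small coefficients. For instance, the complete curve defined by
\begin{equation*}
y^2=x(x-1)(x+3)(x-9)(x-27)
\end{equation*}
becomes effective on removing the single point $(3,72)$. We check this in \S\ref{S.pencil}, which plays no part in the proof of the theorem.

\section{The method -- Two double covers}

By a {\it unit} on an affine curve we mean a regular function without zeros. Our only diophantine tool is the one used in \cite{CZ}.

\medskip

{\bf Bilu's criterion} \cite{Bi}: {\it Let $X$ be a smooth irreducible affine curve over $\Qb$, and let $Y\to X$ be a connected finite unramified cover. If $Y$ has two units which are multiplicatively independent modulo constants, then $X$ is effective.}\footnote{The case $Y=X$ rests on linear forms in logarithms, and the Chevalley--Weil theorem allows the passage to a cover. The combined statement is also recalled in the introductions of \cite{LP} and \cite{CLZ}.}

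\medskip

For $\lambda\in\C-\{0,1\}$, consider the Legendre elliptic curve
\begin{equation*}
E_\lambda:\qquad v^2=x(x-1)(x-\lambda),
\end{equation*}
with its origin at infinity. For an algebraic number $t\neq0,1$ we put
\begin{equation*}
T(t)=\{\lambda\in\C-\{0,1\}:\ \hbox{the points of $E_\lambda$ with $x=t$ are torsion}\}.
\end{equation*}

\begin{proposition}\label{P.units}
Let $0,1,\lambda,\mu,\nu,t$ be distinct algebraic numbers. Let $\tilde X$ be the smooth complete curve defined by \eqref{E.R}, and let $q\in\tilde X$ be a point with $x(q)=t$. If $\lambda,\mu\in T(t)$, then $\tilde X-\{q\}$ is effective.
\end{proposition}

\begin{proof}
{\bf A}. {\it A double cover.} Let $C$ be the smooth complete conic
\begin{equation*}
C:\qquad w^2=(x-\mu)(x-\nu).
\end{equation*}
Through the function $x$, the curves $E_\lambda$ and $C$ are double covers of $\P_1$. We denote the involution of either cover by a prime. The branch loci $\{0,1,\lambda,\infty\}$ and $\{\mu,\nu\}$ are disjoint and non-empty, so the fibre product
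\begin{equation*}
\tilde Y_\lambda=E_\lambda\times_{\P_1}C
\end{equation*}
is a smooth connected curve, and its involution $(P,Q)\mapsto(P',Q')$ has no fixed point. This involution changes the signs of $v$ and $w$, so its field of invariants is generated by $x$ and $y:=vw$. These functions satisfy \eqref{E.R}. Thus $\tilde Y_\lambda$ is an unramified double cover of $\tilde X$, obtained by adjoining a square root of $(x-\mu)(x-\nu)$.

\medskip

{\bf B}. {\it A unit.} Let $p_1=(P,Q)$ and $p_2=(P',Q')$ be the two points of $\tilde Y_\lambda$ above $q$. Since $x(P)=t$ and $\lambda\in T(t)$, the points $P,P'$ have the same finite order $n$. Hence the divisor $n(P)-n(P')$ is that of a function $f$ on $E_\lambda$. Since $C$ has genus $0$, the divisor $n(Q)-n(Q')$ is that of a function $g$ on $C$.

View $f$ and $g$ as functions on $\tilde Y_\lambda$. All their zeros and poles lie above $x=t$. As $t$ belongs to neither branch locus, this fibre consists of four unramified points, at which the orders are as follows:
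\begin{equation*}
\begin{array}{c|cccc}
 & (P,Q)&(P,Q')&(P',Q)&(P',Q')\\ \hline
f& n& n&-n&-n\\
g& n&-n& n&-n
\end{array}
\end{equation*}
Therefore the product $u_\lambda:=fg$ satisfies
\begin{equation*}
\dv(u_\lambda)=2n\,(p_1-p_2).
\end{equation*}

{\bf C}. {\it A second unit.} Now exchange the roles of $\lambda$ and $\mu$. We obtain an unramified double cover $\tilde Y_\mu\to\tilde X$, given by a square root of $(x-\lambda)(x-\nu)$, and a function $u_\mu$ on $\tilde Y_\mu$ with
\begin{equation*}
\dv(u_\mu)=2m\,(r_1-r_2),
\end{equation*}
where $m\geq1$ and $r_1,r_2$ are the points above $q$.

The two covers are not isomorphic over $\tilde X$. Otherwise $(x-\lambda)(x-\mu)$ would have a square root in $\Qb(\tilde X)$. This root would generate the quadratic extension $\Qb(\tilde X)/\Qb(x)$, and $\tilde X$ would have genus $0$. Consequently
\begin{equation*}
\tilde Y=\tilde Y_\lambda\times_{\tilde X}\tilde Y_\mu
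\end{equation*}
is a connected unramified cover of $\tilde X$ of degree $4$.

Let $Y$ be the complement in $\tilde Y$ of the four points $(p_i,r_j)$ above $q$. Both $u_\lambda$ and $u_\mu$ are units on $Y$. For $a,b\in\Z$, the function $u_\lambda^au_\mu^b$ has order $2(an+bm)$ at $(p_1,r_1)$ and order $2(an-bm)$ at $(p_1,r_2)$. So it is constant only if $a=b=0$, and Bilu's criterion applies to $Y\to\tilde X-\{q\}$.
\end{proof}

\subsection{Density of the torsion parameters}

The sets $T(t)$ were studied by Masser and Zannier \cite{MZ}, and their density is known; see \cite[Notes to Ch.~3]{Z} or \cite{DWY}. We include a direct proof. It follows the usual idea of approximating the real (`Betti') coordinates of an elliptic logarithm by rational ones.

\begin{proposition}\label{P.dense}
For every algebraic $t\neq0,1$, the set $T(t)$ is dense in $\C$ and consists of algebraic numbers.
\end{proposition}

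\begin{proof}
We recall the classical uniformization of the Legendre family (see \cite[Ch.~7, \S3]{A}). For $\tau$ in the upper half-plane $\HH$, let $\wp$ be the Weierstrass function of the lattice $\Z+\Z\tau$, and let $e_1,e_2,e_3$ be its values at $1/2$, $\tau/2$, $(1+\tau)/2$. The modular function $\ell(\tau)=(e_3-e_2)/(e_1-e_2)$ maps $\HH$ onto $\C-\{0,1\}$, and its derivative never vanishes. Fix a holomorphic square root of the nowhere vanishing function $e_1-e_2$ on $\HH$. Then
\begin{equation*}
z\longmapsto\left(\frac{\wp(z)-e_2}{e_1-e_2},\ \frac{\wp'(z)}{2(e_1-e_2)^{3/2}}\right)
\end{equation*}
is a group isomorphism from $\C/(\Z+\Z\tau)$ onto $E_{\ell(\tau)}(\C)$.

For $\beta=(\beta_1,\beta_2)\in\R^2-\Z^2$, let $(x_\beta(\tau),v_\beta(\tau))$ be the image of $z=\beta_1+\beta_2\tau$.\footnote{The functions $x_\beta$ go back to Picard, as solutions of a case of the sixth Painlev\'e equation.} These two functions are holomorphic on all of $\HH$, and jointly continuous in $(\beta,\tau)$. Every affine point of $E_{\ell(\tau)}$ arises from some $\beta$, and it is torsion exactly when $\beta\in\Q^2$. Hence
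\begin{equation}\label{E.T}
T(t)=\{\ell(\tau):\ x_\beta(\tau)=t\ \hbox{ for some }\beta\in\Q^2-\Z^2\}.
\end{equation}

We claim that {\it $x_\beta-t$ is not identically zero, for any $\beta\in\R^2-\Z^2$}. If it were, we would have
\begin{equation*}
v_\beta(\tau)^2=t(t-1)\,(t-\ell(\tau))\qquad\hbox{for all }\tau\in\HH.
\end{equation*}
But $\ell$ takes the value $t$, and $\ell'$ does not vanish. So the right-hand side has a simple zero, and cannot be the square of a holomorphic function. This proves the claim.

Now let $U\subset\C-\{0,1\}$ be open and non-empty. Choose $\tau_0\in\ell^{-1}(U)$, and then $\beta\in\R^2-\Z^2$ with $x_\beta(\tau_0)=t$. As $\gamma\in\Q^2-\Z^2$ tends to $\beta$, the functions $x_\gamma-t$ tend to $x_\beta-t$ uniformly on compact sets. The limit vanishes at $\tau_0$, but not identically. By Hurwitz's theorem, $x_\gamma-t$ has a zero in $\ell^{-1}(U)$ when $\gamma$ is close enough to $\beta$. By \eqref{E.T}, the set $T(t)$ meets $U$.

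Finally, \eqref{E.T} and the claim show that $T(t)$ is countable. By its definition it is stable under ${\rm Aut}(\C/\Qb)$. A transcendental number has an uncountable orbit under this group, so $T(t)\subset\Qb$.
\end{proof}

\subsection{Proof of Theorem \ref{T}}\label{SS.proof}

Treating each component separately, we assume that $S$ is irreducible. We may replace $S$ by a non-empty Zariski-open subset or by a finite cover, since a complex-dense set of algebraic points of the new variety maps to a complex-dense set of algebraic points of the old one.

Over a finite extension of $\Qb(S)$ the generic curve takes the form \eqref{E.R}. The marked point is non-special, so its abscissa $t$ is different from $0,1,\infty,\lambda,\mu,\nu$. We may therefore assume that $\lambda,\mu,\nu,t$ are regular functions on $S$ such that, at every $s\in S$, the values of $0,1,\lambda,\mu,\nu,t$ are distinct, $\tilde X_s$ is defined by \eqref{E.R}, and $x(q_s)=t(s)$.

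The dominant map $S\to M_2$ factors through $(\lambda,\mu,\nu)$, and $\dim S=\dim M_2=3$. Hence $\lambda,\mu,\nu$ form a transcendence basis of $\Qb(S)$. If $t$ is constant, put $\theta=\nu$. If $t$ is not constant, then $t$ and two of $\lambda,\mu,\nu$ form a transcendence basis. By the symmetry of \eqref{E.R} we may suppose that these two are $\lambda,\mu$, and we put $\theta=t$. In both cases $t$ is constant on each level set of $\theta$, and the map
\begin{equation*}
\Phi=(\lambda,\mu,\theta):S\longrightarrow\A^3
\end{equation*}
is dominant. Shrinking $S$ again, we may assume that $\Phi$ is \'etale. It is then open for the complex topology and has finite fibres.

We define
\begin{equation*}
\Sigma=\{s\in S(\Qb):\ \lambda(s),\mu(s)\in T(t(s))\}.
\end{equation*}
By Proposition \ref{P.units}, the curve $\tilde X_s-\{q_s\}$ is effective for every $s\in\Sigma$.

To prove density, let $U\subset S(\C)$ be open and non-empty. Then $\Phi(U)$ contains a product of open discs $D_1\times D_2\times D_3$. Choose an algebraic $\theta_0\in D_3$. On the level set $\theta=\theta_0$ the function $t$ has a single value $t_0$, which is algebraic and different from $0,1$. By Proposition \ref{P.dense} there are algebraic numbers
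\begin{equation*}
\lambda_0\in D_1\cap T(t_0),\qquad \mu_0\in D_2\cap T(t_0).
\end{equation*}
Take $s\in U$ with $\Phi(s)=(\lambda_0,\mu_0,\theta_0)$. The point $s$ lies in a finite fibre above an algebraic point, so it is algebraic. Since $t(s)=t_0$, we have $s\in\Sigma\cap U$. This proves the theorem. \qed

\medskip

NOTES. (i) Let $\psi_n(x,\lambda)\in\Z[x,\lambda]$, $n\ge3$, be the division polynomial whose roots in $x$ are the abscissas of the points of $E_\lambda[n]-E_\lambda[2]$. Then $\Sigma$ consists of the algebraic solutions of the countably many systems
\begin{equation*}
\psi_n(t,\lambda)=\psi_m(t,\mu)=0,\qquad n,m\geq3.
\end{equation*}
One can decide whether a given algebraic point $s$ lies in $\Sigma$. Indeed, the torsion of an elliptic curve over a number field is bounded effectively by reducing at two good primes of different residue characteristics. By density, an enumeration of $S(\Qb)$ then produces a point of $\Sigma$ in any given ball. These properties pass to the image of $\Sigma$ in the original $S$, because the map to it has finite fibres.

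(ii) If $t$ is treated as a fourth free parameter, the two propositions show at once that the pairs $(\tilde X,q)$ with $\tilde X-\{q\}$ effective are complex-dense in the moduli space $M_{2,1}$ of pointed curves of genus $2$.

\section{Two pencils with infinitely many effective cases}\label{S.pencil}

The duplication formula on $E_\lambda$ reads
\begin{equation*}
x(2P)=\frac{(x^2-\lambda)^2}{4x(x-1)(x-\lambda)},\qquad x=x(P).
\end{equation*}
At $x=3$ it gives $0$ for $\lambda=9$ and $1$ for $\lambda=-3$. In both cases $P$ has order $4$, so $9$ and $-3$ belong to $T(3)$. In each of the following pencils we remove one point with $x=3$. Each pencil contains any given curve only finitely often up to isomorphism, because a curve of genus $2$ has finitely many Rosenhain forms.

\medskip

A DENSE SET OF EFFECTIVE MEMBERS. By Proposition \ref{P.units}, the pencil
\begin{equation*}
y^2=x(x-1)(x-9)(x-27)(x-\alpha)
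\end{equation*}
has an effective member for every $\alpha\in T(3)-\{3,9,27\}$. By Proposition \ref{P.dense}, these values are dense in $\C$. This is the same behaviour as that of the pencil constructed in \cite[\S3]{CZ}.

\medskip

ALL ALGEBRAIC MEMBERS EFFECTIVE. Proposition \ref{P.units} puts no torsion condition on $\nu$. Hence the pencil
\begin{equation*}
y^2=x(x-1)(x+3)(x-9)(x-\nu)
\end{equation*}
has an effective member for every algebraic $\nu\notin\{0,1,\pm3,9\}$. (Pencils with this property, coming from cubic covers, are announced in \cite[\S3.1]{CZ}.) At $x=3$ we find $y^2=216(\nu-3)$. So for $\nu=3+6c^2$ with $c\in\Q-\{0,\pm1\}$, both the curve and the removed point $(3,36c)$ are defined over $\Q$. The example in the Introduction is the case $c=2$.

\end{document}
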